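\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\dto}{\rightsquigarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\ip}[1]{\lfloor #1 \rfloor}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Exp}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
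\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[A short proof for sliding blocks]{A short proof of the asymptotic normality of the sliding blocks Fr\'echet estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Fr\'echet distribution can be fitted to a heavy tailed time series by maximizing a quasi-likelihood of the maxima over all windows of a given length. B\"ucher and Segers proved that this sliding blocks estimator is asymptotically normal and found its covariance matrix. A short, self-contained proof of their theorem is given. Once the scores are written in terms of the hazard rate, the covariance between overlapping blocks reduces to a single term, and the matrix follows from three elementary integrals. Concavity of the log-likelihood yields existence, uniqueness and the linear expansion of the estimator in one step. The central limit theorem needs no summation of covariances over long lags. As a by-product, the original assumption linking the mixing rate to the number of moments can be dropped.
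\end{abstract}

\maketitle

\section{Introduction}

In the block maxima method, the extremes of a time series are described by an extreme value distribution fitted to the largest observations of successive periods. For heavy tailed data, the model is the Fr\'echet family. The asymptotic theory of its maximum likelihood estimator, for disjoint blocks of growing size from a strongly mixing series, is due to \citet{BS18a}.

The blocks need not be disjoint. \citet[Theorem~2.6]{BS18b} showed that the estimator remains asymptotically normal if all windows of the given length are used, and that its asymptotic variance goes down. Sliding blocks have since been studied for multivariate series \citep{ZVB21}, for threshold exceedances \citep{DN21}, for piecewise stationary series \citep{BZ23} and for the two largest values per block \citep{BH25}. \citet{BSt24a} found a short proof that sliding does not increase the asymptotic variance of an empirical mean of block maxima; their argument bounds that variance without evaluating it.

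The proof in \citet{BS18b} has three parts. The estimator is linearized by means of a general theorem from \citet{BS18a}, which builds on separate results on existence and consistency and requires a lemma on ties. A central limit theorem is obtained by summing covariances over all lags and by merging a slowly growing number of blocks. Finally, the covariance matrix is assembled from moment formulas for general min-stable pairs and six double integrals, whose evaluation is not printed. We know of no shorter proof in the later literature. In particular, the central limit theorem as formulated in \citet[Section~2.2]{BSt24b} retains the original link between mixing rate and moments.

Here, we simplify all three parts. The main change concerns the covariance matrix. In the limit, two overlapping block maxima behave like two lifetimes exposed to a common shock. We express the scores through the hazard rate transform of \citet{RW88} and \citet{EJ90} and condition on the first shock. All terms but one then add up to an exact derivative, and only the mean and variance of the Gumbel distribution are needed for the one that remains. To our knowledge, this transform has not been applied to sliding blocks before.

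The other two changes use classical devices. The log-likelihood is concave in suitable coordinates \citep{Bur81,Pra81}, so that the convexity argument of \citet{HP93} applies and neither consistency nor ties need separate treatment. Further, we merge a \emph{fixed} number of blocks and let that number grow only at the end, as in the textbook proof of the central limit theorem for finitely dependent sequences \citep[Theorem~6.4.2]{BD91}. Covariances at long lags then never occur, which is why weaker assumptions suffice. No result from the papers on block maxima is used. Besides basic facts on weak convergence, the proof relies on Lyapunov's theorem and on the mixing inequality for bounded random variables.

Section~\ref{sec:main} contains the conditions and the theorem. The proof occupies Section~\ref{sec:proofs}, except for the evaluation of the covariance matrix, which is carried out in Appendix~\ref{app:cov}.

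\section{The sliding blocks estimator}
\label{sec:main}

\subsection{The quasi-likelihood}

Consider observations $X_1,\dots,X_n$ from a strictly stationary series $(X_t)_{t\in\Z}$ and put $M_{r,t}=\max(X_t,\dots,X_{t+r-1})$. The Fr\'echet law $P_{\alpha,\sigma}$ has distribution function $\exp\{-(x/\sigma)^{-\alpha}\}$, $x>0$. Weak convergence is written as $\dto$.

\begin{condition}[Domain of attraction]\label{cond:max}
There are $\alpha_0>0$ and positive constants $\sigma_r$ such that, as $r\to\infty$, we have $M_{r,1}/\sigma_r\dto P_{\alpha_0,1}$ and $\sigma_{\ip{ra}}/\sigma_r\to a^{1/\alpha_0}$ for all $a>0$.
\end{condition}

Being regularly varying with positive index, $\sigma_r$ tends to infinity. The block size $r=r_n$ is assumed to satisfy $r\to\infty$ and $m=n/r\to\infty$, and $k=n-r+1$ is the number of windows. Given a truncation level $c>0$, let $X_{n,t}=M_{r,t}\vee c$. The estimator $(\hat\alpha_n,\hat\sigma_n)$ maximizes
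\begin{equation}\label{eq:lik}
 \frac1k\sum_{t=1}^k\bigl\{\log(\alpha/\sigma)-(\alpha+1)\log(X_{n,t}/\sigma)-(X_{n,t}/\sigma)^{-\alpha}\bigr\}
\end{equation}
over $(\alpha,\sigma)\in(0,\infty)^2$.

\subsection{Asymptotic normality}

The mixing coefficient $\alpha(\ell)$ is the supremum of $|\Prob(A\cap A')-\Prob(A)\Prob(A')|$ over $A\in\sigma(X_t:t\le0)$ and $A'\in\sigma(X_t:t\ge\ell)$. Write $P=P_{\alpha_0,1}$ and $Pf=\int f\diff P$, and let
\[
 f(x)=\bigl(x^{-\alpha_0}\log x,\;x^{-\alpha_0},\;\log x\bigr)',\qquad
 \GG_nf=\sqrt m\,\biggl(\frac1k\sum_{t=1}^kf(X_{n,t}/\sigma_r)-Pf\biggr).
\]

\begin{condition}[Divergence]\label{cond:div}
For each $c>0$, with probability tending to one, the maxima over the consecutive disjoint blocks of length $\ip{r/2}$ in the sample all exceed~$c$.
\end{condition}

\begin{condition}[Mixing]\label{cond:alpha}
We have $\alpha(\ell)\to0$ as $\ell\to\infty$ and $m\,\alpha(r)\to0$ as $n\to\infty$.
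\end{condition}

\begin{condition}[Moments]\label{cond:moment}
With $g(x)=x^{-\alpha_0}\ind(x\le\e)+\log(x)\ind(x>\e)$, we have, for some $\nu>0$,
\[
 \limsup_{r\to\infty}\Exp\bigl[g\bigl((M_{r,1}\vee1)/\sigma_r\bigr)^{2+\nu}\bigr]<\infty.
\]
\end{condition}

\begin{condition}[Bias]\label{cond:bias}
For some $c_0>0$, the vector $\sqrt m\,\{\Exp[f((M_{r,1}\vee c_0)/\sigma_r)]-Pf\}$ has a limit $B\in\R^3$ as $n\to\infty$.
\end{condition}

These are Conditions~2.1--2.5 in \citet{BS18b}, except that there, one needs in addition that $m^{1+\omega}\alpha(r)\to0$ for some $\omega>2/\nu$.

The limit involves the distribution of \citet{MO67}. For $\xi\in[0,1]$, a subscript $\xi$ indicates that $(S,T)$ is a pair of unit exponential variables with
\begin{equation}\label{eq:MO}
 \Prob_\xi(S>s,\,T>t)=\exp\{-\xi s-(1-\xi)(s\vee t)-\xi t\},\qquad s,t\ge0.
\end{equation}
For $\xi>1$, we set $\Prob_\xi=\Prob_1$, so that $S$ and $T$ are independent. Define
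\begin{equation}\label{eq:SigmaY}
 \bm\Sigma_{\bm Y}=(\sigma_{ij})_{i,j=1}^3=2\int_0^1\Cov_\xi\bigl(f(S^{-1/\alpha_0}),f(T^{-1/\alpha_0})\bigr)\diff\xi.
\end{equation}
Let $\gamma$ be Euler's constant, $p=1-\gamma$ and $\zeta_2=\pi^2/6$. Recall that $\log S$ has mean $-\gamma$ and variance $\zeta_2$, that $\Gamma'(2)=p$, and that $\Gamma''(2)+1=\zeta_2+p^2$. Finally, put
\begin{equation}\label{eq:kappa}
 \kappa_0=4\log2-2,\qquad\kappa_1=2(1-\log2)^2,\qquad\kappa_2=\tfrac43(\log2)^3-2\kappa_1.
\end{equation}

\begin{theorem}\label{theo:weak}
Assume Conditions~\ref{cond:max}--\ref{cond:bias} and let $c>0$. With probability tending to one, \eqref{eq:lik} has exactly one maximizer $(\hat\alpha_n,\hat\sigma_n)$. As $n\to\infty$,
\begin{equation}\label{eq:main}
 \sqrt m\begin{pmatrix}\hat\alpha_n-\alpha_0\\ \hat\sigma_n/\sigma_r-1\end{pmatrix}
 =M(\alpha_0)\,\GG_nf+o_\Prob(1)\dto\Nc_2\bigl(M(\alpha_0)B,\;\bm\Sigma(\alpha_0)\bigr),
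\end{equation}
where $\bm\Sigma(\alpha_0)=M(\alpha_0)\bm\Sigma_{\bm Y}M(\alpha_0)'$ and
\[
 M(\alpha_0)=\frac6{\pi^2}\begin{pmatrix}\alpha_0^2&\alpha_0(1-\gamma)&-\alpha_0^2\\ \gamma-1&-(\Gamma''(2)+1)/\alpha_0&1-\gamma\end{pmatrix}.
\]
Explicitly,
\begin{equation}\label{eq:Sigma}
 \bm\Sigma(\alpha_0)=C\begin{pmatrix}\zeta_2\kappa_0+\kappa_2&-\kappa_1\\-\kappa_1&\kappa_0\end{pmatrix}C',
 \qquad
 C=\begin{pmatrix}\alpha_0/\zeta_2&0\\-p/(\alpha_0\zeta_2)&1/\alpha_0\end{pmatrix}.
\end{equation}
\end{theorem}

Since $(\kappa_0,\kappa_1,\kappa_2)\approx(0.77259,\,0.18832,\,0.06740)$, formula \eqref{eq:Sigma} gives
\[
 \bm\Sigma(\alpha_0)\approx\begin{pmatrix}0.4946\,\alpha_0^2&-0.3236\\-0.3236&0.9578\,\alpha_0^{-2}\end{pmatrix},
\]
the values reported by \citet{BS18b}. The exact expressions agree as well; see the end of Appendix~\ref{app:cov}. Replacing $(\kappa_0,\kappa_1,\kappa_2)$ by $(1,0,0)$ in \eqref{eq:Sigma} produces the inverse Fisher information, which is the covariance matrix for disjoint blocks.

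\section{Proofs and auxiliary results}
\label{sec:proofs}

Conditions~\ref{cond:max}--\ref{cond:bias} are in force throughout, and limits are for $n\to\infty$ unless indicated otherwise. Each window of length $r$ contains one of the blocks in Condition~\ref{cond:div}. With probability tending to one, the sample $X_{n,1},\dots,X_{n,k}$ is thus the same for the levels $c$ and $c_0$, and so we may take $c=c_0$.

We work on the exponential scale, writing
\[
 S_t=(X_{n,t}/\sigma_r)^{-\alpha_0},\qquad\PP_nh=\frac1k\sum_{t=1}^kh(S_t).
\]
For $s=x^{-\alpha_0}$, the quantity $s+|\log s|$ is at least one and at most a constant multiple of $g(x)$. Moving the truncation level from $1$ to $c_0$ multiplies $S_1$ by a factor between $1$ and $c_0^{-\alpha_0}$. Condition~\ref{cond:moment} therefore implies
\begin{equation}\label{eq:mom}
 \limsup_{n\to\infty}\Exp\bigl[(S_1+|\log S_1|)^{2+\nu}\bigr]<\infty.
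\end{equation}

The first lemma is Lemma~5.1 in \citet{BS18b}. We split the windows as they do and separate the pieces in the usual way \citep{Lea83}. The gaps have length proportional to $r$, so that Condition~\ref{cond:max} itself controls the error.

\begin{lemma}[Two windows]\label{lem:joint}
For each $\xi>0$, the pair $(S_1,S_{1+\ip{r\xi}})$ converges weakly to the law of $(S,T)$ under $\Prob_\xi$.
\end{lemma}

\begin{proof}
For an integer interval $I$ and $s>0$, let $A(I,s)=\{\max_{i\in I}X_i<\sigma_rs^{-1/\alpha_0}\}$. If $|I|/r\to a>0$, then $\Prob(A(I,s))\to\e^{-as}$. This follows from Condition~\ref{cond:max} when $|I|=\ip{ra}$, and then in general by monotonicity in $|I|$.

Let $I_1,\dots,I_d$ be disjoint intervals with $|I_j|/r\to a_j>0$, and let $0<\varepsilon<\min_ja_j$. Deleting the last $\ip{\varepsilon r}$ points of $I_j$ enlarges $A(I_j,s_j)$ by an event whose probability tends to $\e^{-(a_j-\varepsilon)s_j}-\e^{-a_js_j}\le\varepsilon s_j$. The probability of the intersection of the enlarged events differs from the product of their probabilities by at most $d\,\alpha(\ip{\varepsilon r})\to0$. As $\varepsilon$ is arbitrary,
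\[
 \Prob\Bigl(\bigcap\nolimits_jA(I_j,s_j)\Bigr)\to\exp\Bigl(-\sum\nolimits_ja_js_j\Bigr).
\]
For $s,t>0$ and large $n$, the event $\{S_1>s,\,S_{1+\ip{r\xi}}>t\}$ is such an intersection, because $c/\sigma_r\to0$. If $\xi<1$, the lengths $a_j$ are $\xi,1-\xi,\xi$ and the levels $s_j$ are $s,s\vee t,t$. If $\xi\ge1$, the lengths are $1,1$ and the levels are $s,t$.
\end{proof}

The next proof uses the following inequality. If $U$ and $V$ are complex random variables of modulus at most one, measurable with respect to $(X_t)_{t\le i}$ and $(X_t)_{t\ge i+\ell}$, respectively, then
\begin{equation}\label{eq:mix}
 \bigl|\Exp[UV]-\Exp[U]\Exp[V]\bigr|\le16\,\alpha(\ell).
\end{equation}
This is the bound $4\alpha(\ell)$ of \citet{Ibr62}, applied to the real and imaginary parts.

\begin{lemma}[Central limit theorem]\label{lem:clt}
Let $h(s)$ be a linear combination of $\log s$, $s$, $s\log s$ and $s\log^2s$. Then $\Exp[h(S_1)]\to\Exp[h(S)]$ and
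\[
 \sqrt m\,\bigl(\PP_nh-\Exp[h(S_1)]\bigr)\dto\Nc(0,\tau^2),\qquad
 \tau^2=2\int_0^1\Cov_\xi\bigl(h(S),h(T)\bigr)\diff\xi.
\]
\end{lemma}

\begin{proof}
Let $\delta=\nu/2$ and $Y_t=h(S_t)-\Exp[h(S_t)]$. By \eqref{eq:mom}, the norms $\|h(S_1)\|_{2+\delta}$ and $\|Y_1\|_{2+\delta}$ are at most some constant $K$ for large $n$. Lemma~\ref{lem:joint} and uniform integrability give the first claim, as well as
\[
 \rho_n(\xi):=\Exp[Y_1Y_{1+\ip{r\xi}}]\to\rho(\xi):=\Cov_\xi\bigl(h(S),h(T)\bigr),\qquad\xi>0.
\]
Here $|\rho_n|\le K^2$, and $\rho$ vanishes on $[1,\infty)$. For a fixed integer $b\ge2$, let $U_b=r^{-1}\sum_{t=1}^{br}Y_t$. Then $\|U_b\|_{2+\delta}\le bK$ and, by bounded convergence,
\[
 \Var(U_b)=2\int_0^b\Bigl(b-\frac{\ip{r\xi}}r\Bigr)\rho_n(\xi)\diff\xi-\frac br\rho_n(0)
 \;\to\;v_b:=2\int_0^1(b-\xi)\rho(\xi)\diff\xi.
\]

Cut $\{1,\dots,k\}$ into stretches of alternating lengths $br$ and $2r$, with $q=\ip{k/((b+2)r)}$ of each kind, followed by a remainder. Accordingly,
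\[
 W_n:=\frac1{r\sqrt m}\sum_{t=1}^kY_t=W_n^++W_n^-+R_n,\qquad\|R_n\|_2\le\frac{(b+2)K}{\sqrt m}\to0,
\]
where $W_n^+$ is a sum of $q$ copies of $U_b/\sqrt m$ and $W_n^-$ is a sum of $q$ copies of $U_2/\sqrt m$. Within either sum, different terms depend on observations that are at least $r$ apart. By repeated use of \eqref{eq:mix}, making the terms independent changes the characteristic function of the sum by at most $16q\,\alpha(r)\to0$. Since $q/m\to1/(b+2)$ and $q(bK/\sqrt m)^{2+\delta}\to0$, Lyapunov's theorem yields
\[
 W_n^+\dto\Nc\Bigl(0,\frac{v_b}{b+2}\Bigr),\qquad W_n^-\dto\Nc\Bigl(0,\frac{v_2}{b+2}\Bigr).
\]
Hence, for $z\in\R$,
\[
 \limsup_{n\to\infty}\Bigl|\Exp[\e^{\iu zW_n}]-\exp\Bigl(-\frac{z^2v_b}{2(b+2)}\Bigr)\Bigr|
 \le\lim_{n\to\infty}\Exp\bigl|\e^{\iu z(W_n^-+R_n)}-1\bigr|\le|z|\sqrt{\frac{v_2}{b+2}}.
\]
Now let $b\to\infty$. As $v_b/(b+2)\to\tau^2$, we obtain $W_n\dto\Nc(0,\tau^2)$. The variable in the statement equals $(n/k)W_n$, and $n/k\to1$.
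\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:weak}]
Lemma~\ref{lem:clt} applies to all linear combinations of the components of $f(s^{-1/\alpha_0})$. By the Cram\'er--Wold device and Condition~\ref{cond:bias},
\begin{equation}\label{eq:Gn}
 \GG_nf\dto\Nc_3(B,\bm\Sigma_{\bm Y}).
\end{equation}

The map $(\alpha,\sigma)\mapsto\eta=(\alpha/\alpha_0,\;\alpha\log(\sigma/\sigma_r))'$ is a bijection onto $(0,\infty)\times\R$ and sends $(\alpha_0,\sigma_r)$ to $\eta_0=(1,0)'$. Up to a term not depending on the parameter, \eqref{eq:lik} equals
\[
 Q_n(\eta)=\log\eta_1+\PP_n\bigl[\eta_1\log s+\eta_2-\e^{\eta_2}s^{\eta_1}\bigr].
\]
This function is strictly concave for every sample, since for $z\in\R^2\setminus\{0\}$,
\[
 -z'\nabla^2Q_n(\eta)z=z_1^2/\eta_1^2+\PP_n\bigl[\e^{\eta_2}s^{\eta_1}(z_1\log s+z_2)^2\bigr]>0.
\]
Its gradient at $\eta_0$ is $\PP_n\varphi$, where
\begin{equation}\label{eq:phi}
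 \varphi(s)=\begin{pmatrix}1+\log s-s\log s\\1-s\end{pmatrix}
 =\begin{pmatrix}1\\1\end{pmatrix}+Hf(s^{-1/\alpha_0}),\qquad
 H=\begin{pmatrix}\alpha_0&0&-\alpha_0\\0&-1&0\end{pmatrix}.
\end{equation}
As $\Exp[\varphi(S)]=0$, we have $\sqrt m\,\nabla Q_n(\eta_0)=H\GG_nf$. Further, by Lemma~\ref{lem:clt} and the identity $\Exp[S\log^jS]=\Gamma^{(j)}(2)$, the matrix $-\nabla^2Q_n(\eta_0)$ converges in probability to the positive definite matrix
\[
 J=\begin{pmatrix}\zeta_2+p^2&p\\p&1\end{pmatrix},\qquad\text{with}\qquad
 J^{-1}=\frac1{\zeta_2}\begin{pmatrix}1&-p\\-p&\zeta_2+p^2\end{pmatrix}.
\]
On the disc $|\eta-\eta_0|\le1/2$, the third derivatives of $Q_n$ are bounded by a constant multiple of $1+\PP_n[s^2]$, which is $O_\Prob(1)$ by \eqref{eq:mom}. Put $Z_n=J^{-1}H\GG_nf$. Taylor's formula gives, uniformly for $z$ in bounded sets,
\[
 m\bigl\{Q_n(\eta_0+z/\sqrt m)-Q_n(\eta_0)\bigr\}=\tfrac12Z_n'JZ_n-\tfrac12(z-Z_n)'J(z-Z_n)+o_\Prob(1).
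\]
Fix $\varepsilon>0$. Since $Z_n=O_\Prob(1)$, with probability tending to one the left-hand side is larger at $z=Z_n$ than anywhere on the circle $|z-Z_n|=\varepsilon$. It then has a local maximizer inside the circle, which by strict concavity is the unique global one. This proves existence and uniqueness, and shows that the maximizer $\hat\eta_n$ of $Q_n$ satisfies $\sqrt m(\hat\eta_n-\eta_0)=Z_n+o_\Prob(1)$.

The map $\eta\mapsto(\alpha,\sigma/\sigma_r)=(\alpha_0\eta_1,\exp\{\eta_2/(\alpha_0\eta_1)\})$ has derivative $D=\diag(\alpha_0,1/\alpha_0)$ at $\eta_0$, and multiplying out gives $DJ^{-1}H=M(\alpha_0)$. Thus \eqref{eq:main} follows from the delta method and \eqref{eq:Gn}. Formula \eqref{eq:Sigma} is Corollary~\ref{cor:cov} below.
\end{proof}

\appendix

\section{Covariance calculations via the hazard rate}
\label{app:cov}

For a polynomial $u(s)$ in $s$ and $\log s$, define
\[
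 Lu(s)=u(s)-\int_0^su(x)\diff x,\qquad s>0.
\]
At the unit exponential law, $L$ is the operator that turns the parameter derivative of a log-hazard rate into the score \citep{RW88,EJ90}. The variable $Lu(S)$ is the integral of $u$ with respect to the compensated counting process of $S$. The next lemma can therefore be read as an instance of the covariance formula for such martingales, which were used for bivariate lifetimes by \citet{PC92}. Its analogue for exponential functions $u$ and $v$ amounts to a formula in the proof of Theorem~2.1 in \citet{BSt24a}. We give a direct proof.

\begin{lemma}[Only the common shock contributes]\label{lem:cov}
For $u$ and $v$ as above and $\xi\in[0,1]$,
\[
 \Cov_\xi\bigl(Lu(S),Lv(T)\bigr)=(1-\xi)\int_0^\infty u(w)v(w)\,\e^{-(1+\xi)w}\diff w.
\]
\end{lemma}

\begin{proof}
Write $U(s)=\int_0^su$ and $V(s)=\int_0^sv$. Since $Lu(s)\e^{-s}$ is the derivative of $U(s)\e^{-s}$,
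\begin{equation}\label{eq:shift}
 \Exp[Lu(w+S)]=-U(w),\qquad w\ge0,
\end{equation}
and likewise for $v$. In particular, $Lu(S)$ and $Lv(T)$ are centred.

Realize \eqref{eq:MO} as $S=E_0\wedge E_1$ and $T=E_0\wedge E_2$, for independent exponential shocks $E_0,E_1,E_2$ with rates $1-\xi,\xi,\xi$; a shock with rate zero never occurs. A given shock comes first, at time $w$, with density equal to its rate times $\e^{-(1+\xi)w}$. If this shock is $E_0$, then $S=T=w$. If it is $E_1$, then $S=w$, while $T-w$ is unit exponential by lack of memory. The case of $E_2$ is symmetric. By \eqref{eq:shift}, the covariance is the integral against $\e^{-(1+\xi)w}\diff w$ of
\begin{multline*}
 (1-\xi)(u-U)(v-V)-\xi(u-U)V-\xi U(v-V)\\
 =(1-\xi)uv-\{uV+Uv-(1+\xi)UV\}.
\end{multline*}
Multiplied by $\e^{-(1+\xi)w}$, the term in braces is the derivative of $U(w)V(w)\e^{-(1+\xi)w}$, a function that vanishes at zero and at infinity.
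\end{proof}

\begin{corollary}\label{cor:cov}
The matrix $M(\alpha_0)\bm\Sigma_{\bm Y}M(\alpha_0)'$ is given by \eqref{eq:Sigma}.
\end{corollary}

\begin{proof}
Let $\bm u(s)=(\gamma+\log s,\,1)'$. The score $\varphi$ in \eqref{eq:phi} is the image under $L$ of $(1+\log s,\,1)'$, and $DJ^{-1}(1+\log s,\,1)'=C\bm u(s)$. Hence $M(\alpha_0)f(s^{-1/\alpha_0})$ and $C\,L\bm u(s)$ differ by a constant. By Lemma~\ref{lem:cov}, with $\lambda=1+\xi$,
\[
 \Cov_\xi\bigl(L\bm u(S),L\bm u(T)\bigr)
 =\frac{2-\lambda}\lambda\Exp\bigl[\bm u(S/\lambda)\bm u(S/\lambda)'\bigr]
 =\frac{2-\lambda}\lambda\begin{pmatrix}\zeta_2+\log^2\lambda&-\log\lambda\\-\log\lambda&1\end{pmatrix},
\]
because $\gamma+\log S$ has mean zero and variance $\zeta_2$. In view of \eqref{eq:SigmaY}, it remains to note that
\[
 2\int_1^2\frac{2-\lambda}\lambda\log^j\lambda\diff\lambda
 =\frac{4(\log2)^{j+1}}{j+1}-2\int_1^2\log^j\lambda\diff\lambda=\kappa_j,\qquad j=0,1,2,
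\]
the last integral being $1$, $2\log2-1$ and $2(1-\log2)^2$, respectively.
\end{proof}

We close with a comparison to the expressions for $\sigma_{ij}$ in Corollary~5.4 of \citet{BS18b}. The individual entries have not been needed, as the theorem involves $\bm\Sigma_{\bm Y}$ only through $H\bm\Sigma_{\bm Y}H'$. Indeed, \eqref{eq:Sigma} is equivalent to
\begin{gather*}
 \alpha_0^2(\sigma_{11}-2\sigma_{13}+\sigma_{33})=(\zeta_2+p^2)\kappa_0-2p\kappa_1+\kappa_2,\\
 \alpha_0(\sigma_{23}-\sigma_{12})=p\kappa_0-\kappa_1,\qquad\sigma_{22}=\kappa_0.
\end{gather*}
Substitution shows that the expressions in that corollary satisfy all three identities. The multiples of Ap\'ery's constant in $\sigma_{11}$ and $\sigma_{13}$ cancel in the first one.

\end{document}
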